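\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\title{Asymptotic and exact results for the Daykin--Erd\H{o}s problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(n,m)$ be the largest number of disjoint pairs in a family of $m$ subsets of $[n]$. For $m=2^{(1/2+\delta)n}$, Hunter, Milojevi\'c, Sudakov and Tomon proved that $d(n,m)\le m^{2-c\delta/\log(1/\delta)}$, which is optimal up to the value of $c$. We replace this estimate by asymptotic and exact results.
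\begin{itemize}
\item Let $m=2^{\alpha n}$. For all but countably many $\alpha$ between $1/2$ and $\alpha_c\approx 0.711$, we give an explicit formula for $d(n,m)$ that is correct up to a factor $1+o(1)$. It remains valid when $\alpha\to1/2$, as long as $\alpha\ge 1/2+n^{-1/2+\eps}$.
\item Above $\alpha_c$, every Hamming ball centred at the empty set is the unique extremal family of its size, and this threshold is sharp. We also give a variational formula for the asymptotics between two consecutive balls.
\item Near $m=2^{n/2}$ the optimal density is a step function. If $k$ is fixed and $n^{k-1}2^n\ll m^2\ll n^k2^n$, then $d(n,m)=(1+o(1))2^{-k-2}m^2$.
\end{itemize}
The proofs combine entropy, hypercontractivity and a random symmetrization.
\end{abstract}

\section{Introduction}

For a family $\cF\subseteq 2^{[n]}$, let $d(\cF)$ be the number of unordered pairs of distinct disjoint members of $\cF$, and let $d(n,m)$ be the maximum of $d(\cF)$ over families of size $m$. The following question dates from the early 1980s, see \cite{Guy,AF}.

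\begin{problem}[Daykin, Erd\H{o}s]
How large is $d(n,m)$?
\end{problem}

For $m\le 2^{n/2}$, one gets $\Omega(m^2)$ disjoint pairs by taking subsets of the two halves of $[n]$. Alon and Frankl \cite{AF} confirmed a conjecture of Daykin and Erd\H{o}s by showing that $d(n,m)=O(m^{2-\delta^2/2})$ for $m=2^{(1/2+\delta)n}$. They also gave a version of the next example.

\medskip\noindent
\textbf{Construction 1.} Fix $S\subseteq[n]$. Let $\cA$ consist of the sets with exactly $\lfloor k/2\rfloor$ elements outside $S$, and let $\cB$ consist of the sets with exactly $\lceil k/2\rceil$ elements in $S$. Then a $2^{-k}$ fraction of the pairs in $\cA\times\cB$ are disjoint.
\medskip

Alon, Das, Glebov and Sudakov \cite{ADGS} proved that $d(n,m)=o(m^2)$ once $m=n^{\omega(1)}2^{n/2}$. The main theorem of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} is the bound $d(n,m)\le m^{2-c\delta/\log(1/\delta)}$, which matches Construction 1 up to the value of $c$. In information theory, Yu, Anantharam and Chen \cite{YAC} determined the maximum density of subgraphs of type graphs up to a polynomial factor. Applied to each pair of layers of the cube, their result gives a variational expression for $d(n,m)$ up to a factor $n^{O(1)}$. Our aim is to determine $d(n,m)$ up to a factor $1+o(1)$, and exactly where possible.

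Logarithms are natural unless indicated, and $h(t)=-t\log t-(1-t)\log(1-t)$. For a point of the triangle $\T=\{(x,y):x,y\ge0,\ x+y\le1\}$ and for $s\in(0,1)$, put $z=1-x-y$ and
\[
H(x,y)=-x\log x-y\log y-z\log z,\qquad \phi_s(x,y)=H(x,y)-s\big(h(x)+h(y)\big).
\]
Let $x_c\approx0.1945$ be the root of $x^x(1-x)^{1-x}=1-2x$ in $(0,1/2)$. Let $\alpha_c=h(x_c)/\log2\approx0.711$ and $\alpha_1=h(1/3)/\log 2\approx0.918$. We show in Section~\ref{sec:tools} that for each $\alpha\in(1/2,\alpha_1)$ there is exactly one triple $(s,x,y)$ such that
\[
(x,y)\text{ maximizes }\phi_s,\qquad x\ge y,\qquad h(x)+h(y)=2\alpha\log2 .
\]
We call $s,x,y$ the \emph{parameters} of $\alpha$. They satisfy $x>y$ precisely when $\alpha<\alpha_c$. In this case, set $u=\log(z/x)$, $v=\log(z/y)$, $\Pi=x(1-x)y(1-y)$ and
\begin{gather}
P=v^2\Big(\frac1x+\frac1z-\frac{s}{x(1-x)}\Big)+u^2\Big(\frac1y+\frac1z-\frac{s}{y(1-y)}\Big),\qquad R=\frac{2uv}{z},\notag\\
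\kappa=\frac{1}{\pi xyz}\,\max_{\lambda>0}\frac{\big(\pi\lambda\Pi/(4s^2)\big)^s}{\sqrt{(P+s\lambda)^2-R^2}}.\label{eq:kappa}
\end{gather}
Let $E$ be the set of $\alpha\in(1/2,\alpha_c)$ for which $u/v$ is rational. This set is countable.

\begin{theorem}\label{thm:asym}
Let $\eps>0$ be fixed and let $m=2^{\alpha n}$, where $\alpha=\alpha(n)\ge 1/2+n^{-1/2+\eps}$ converges to a point of $[1/2,\alpha_c)\setminus E$. Then, in terms of the parameters of $\alpha$,
\[
d(n,m)=(1+o(1))\,\kappa\, n^{s-1}e^{nH(x,y)}.
\]
\end{theorem}

The constant $\kappa$ tends to $1/2$ as $\alpha\to1/2$. The bound is attained by a union of two families, each defined essentially by a quadratic inequality in the numbers of elements that a set has in the two halves of $[n]$.

\subsection{Hamming balls}

Above $\alpha_c$ it no longer pays to split the ground set.

\medskip\noindent
\textbf{Construction 2.} Let $\cH_k=\{A\subseteq[n]:|A|\le k\}$, and write $M_k=|\cH_k|$.
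\medskip

\begin{theorem}\label{thm:ball}
Let $\eps>0$ and let $n$ be sufficiently large. If $k\ge(x_c+\eps)n$, then $\cH_k$ is the only family of size $M_k$ with $d(n,M_k)$ disjoint pairs. If $\eps n\le k\le(x_c-\eps)n$, then $d(\cH_k)\le e^{-\Omega_\eps(n)}d(n,M_k)$.
\end{theorem}

The closest earlier result concerns comparable pairs. Alon, Das, Glebov and Sudakov \cite{ADGS} showed by shifting that two antipodal balls of radius $k$ are extremal for that problem when $n/3+\sqrt{2n\log2}\le k\le n/2$.

For $k\ge(1/3-o(1))n$, a routine estimate of trinomial coefficients gives $d(\cH_{k+1})\sim d(\cH_k)$. In that range Theorem~\ref{thm:ball} therefore determines $d(n,m)$ asymptotically for all $m$. For smaller $k$, consecutive balls differ by a constant factor, and the values in between are governed by a problem that does not involve $n$.

A \emph{rule} on $[r]$ assigns to each subset of $[r]$ a finitely supported distribution on $\mathbb Z\cup\{-\infty\}$. Put each element of $[r]$ independently into $X$, into $Y$ or into neither, with probabilities $x,x,1-2x$. Draw $J$ and $J'$ independently from the distributions assigned to $X$ and $Y$. Taking the supremum over all $r$ and all rules, define
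\[
\Phi_x(\tau)=\sup\Big\{\E\Big(\frac{1-2x}{x}\Big)^{J+J'}\ :\ \E\Big(\frac{1-x}{x}\Big)^{J}\le\tau\Big\}.
\]

\begin{theorem}\label{thm:between}
If $k/n\to x_0\in(x_c,1/3)$ and $m/M_k\to\tau\in(0,\infty)$, then $d(n,m)/d(\cH_k)\to\Phi_{x_0}(\tau)$.
\end{theorem}

Together, these theorems give the asymptotics of $d(n,2^{(\alpha+o(1))n})$ for every $\alpha\in(1/2,1]$ outside a countable set.

\subsection{Families of size close to $2^{n/2}$}

Let $N(\cA,\cB)$ be the number of disjoint pairs in $\cA\times\cB$. The second theorem of \cite{HMST} states that for fixed $d>0$, the condition $|\cA||\cB|=\Omega(n^{2d}2^n)$ implies $N(\cA,\cB)\le(1+o(1))2^{-2d}|\cA||\cB|$. We show that $2^{-2d}$ can be replaced by $2^{-\lceil 2d\rceil}$, which is optimal for every real $d>0$. We also allow $d$ to grow.

\begin{theorem}\label{thm:steps}
Let $1\le k\le n^{o(1)}$ be an integer, and let $W=W(n)$ satisfy $\log W/\log(2k)\to\infty$.
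\begin{itemize}
\item[(i)] If $\cA,\cB\subseteq2^{[n]}$ and $|\cA||\cB|\ge W\binom{n}{k-1}2^n$, then $N(\cA,\cB)\le(1+o(1))2^{-k}|\cA||\cB|$.
\item[(ii)] If $W\binom n{k-1}2^n\le m^2\le W^{-1}\binom nk2^n$, then $d(n,m)=(1+o(1))2^{-k-2}m^2$.
\end{itemize}
\end{theorem}

For fixed $k$, the condition on $W$ is just $W\to\infty$. The factor $W$ cannot be dropped from (i), as $\cA=2^{[n]}$ and $\cB=\binom{[n]}{k-1}$ show.

\medskip\noindent
\textbf{Organization.} Section~\ref{sec:tools} collects the entropy and hypercontractivity tools. We prove Theorem~\ref{thm:asym} in Section~\ref{sec:asym}, Theorems~\ref{thm:ball} and~\ref{thm:between} in Section~\ref{sec:ball}, and Theorem~\ref{thm:steps} in Section~\ref{sec:steps}. Section~\ref{sec:open} lists the cases that remain open.

\section{Entropy and hypercontractivity}\label{sec:tools}

We write $N(\cF)=N(\cF,\cF)$, so $N(\cF)-2d(\cF)$ is $1$ if $\varnothing\in\cF$ and $0$ otherwise. The function $d(n,m)$ is nondecreasing in $m$, and $d(n,m)/\binom m2$ is nonincreasing by averaging. Hence changing $m$ by a factor $1+o(1)$ changes $d(n,m)$ by a factor $1+o(1)$.

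Shannon entropy is denoted by $\Ent$ and relative entropy by $D(\cdot\|\cdot)$. A number in $[0,1]$ stands for a Bernoulli distribution. A point $(x,y)\in\T$ stands for the distribution which puts an element into $X$, into $Y$ or into neither with probabilities $x,y,z$. Throughout,
\[
q=1/(1-s),\qquad s_c=1-x_c,\qquad \Lambda=\max_\T\phi_s .
\]

\subsection{The function $\phi_s$}

For integer $q$, the function $q\phi_s$ is the first moment exponent for independent sets in random $q$-regular bipartite graphs. Its loss of symmetry is familiar from the work of Dyer, Frieze and Jerrum \cite{DFJ}. Since we need real $q$, we include a proof.

\begin{lemma}\label{lem:max}
The function $\phi_s$ has a unique maximizer $(x,y)$ with $x\ge y$. It satisfies $0<y\le x<1/2$ and $z>1/3$, and $x=y$ if and only if $s\le s_c$. For $s=s_c$ it is $(x_c,x_c)$, and for $s\ne s_c$ the Hessian there is negative definite.
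\end{lemma}
\begin{proof}
The inward derivative of $\phi_s$ is $+\infty$ on the open sides of $\T$. Also, $\phi_s$ vanishes at the corners, while $\phi_s(1/2,0)>0$. So all maximizers are interior. Put $a=x/z$, $b=y/z$, $\Delta=q-1$ and $g(t)=(1+t)^{-\Delta}$. The critical points are given by
\begin{equation}\label{eq:crit}
a^{1/s}=\frac{x}{1-x},\quad b^{1/s}=\frac{y}{1-y},\qquad\text{or equivalently}\qquad a=g(b),\quad b=g(a).
\end{equation}
In particular $a,b<1$, so $x,y<1/2$ and $z>1/3$. Critical points correspond to fixed points $a$ of $G=g\circ g$.

At any interior point we have $-\nabla^2\phi_s=\Sigma^{-1}-s\Sigma_0^{-1}$. Here $\Sigma$ is the covariance matrix of the indicators of $X$ and $Y$, and $\Sigma_0$ is its diagonal part. Hence
\begin{equation}\label{eq:hess}
\Sigma_0^{1/2}(-\nabla^2\phi_s)\Sigma_0^{1/2}\ \text{ has least eigenvalue }\ \frac1{1+\rho}-s,\qquad\text{where }\rho^2=\frac{xy}{(1-x)(1-y)}.
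\end{equation}
At a critical point $G'(a)=\Delta^2\rho^2$, so this eigenvalue has the sign of $1-G'(a)$.

Let $a_0$ be the fixed point of $g$. The other fixed points of $G$ come in pairs $g(a)<a_0<a$. We have
\[
G'(t)=\Delta^2\big(1+t+(1+t)^{1-\Delta}\big)^{-\Delta-1}.
\]
If $\Delta\le1$, then $G'<1$ and we are done. If $\Delta>1$, the bracket is strictly convex. So $G'=1$ has at most two solutions, and if there are two, then $G'>1$ exactly between them. By Rolle's theorem there is at most one pair $g(a)<a_0<a$, and if it exists, then $G'(a)<1<G'(a_0)$. Conversely, if $G'(a_0)>1$, then such a pair exists, because $G$ is bounded.

Finally, $G'(a_0)=(\Delta a_0/(1+a_0))^2$, so $G'(a_0)-1$ has the sign of $a_0-\frac1{\Delta-1}$. This is the sign of $g(\frac1{\Delta-1})-\frac1{\Delta-1}$, hence of $h(1-s)+\log(2s-1)$, hence of $s-s_c$. For $s=s_c$ we get $x=a_0/(1+2a_0)=1/q=x_c$.
\end{proof}

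\begin{lemma}\label{lem:growth}
Let $s$ be bounded away from $0$ and from $s_c$, and let $(x,y)$ be as in Lemma~\ref{lem:max}. For all $(x',y')\in\T$ with $x'\ge y'$,
\[
\Lambda-\phi_s(x',y')\ge\Omega(q^{-4})\big(D(x'\|x)+D(y'\|y)\big).
\]
As $s\to1$, we have $(x,y)\to(1/2,0)$, $v\sim\log(1/y)\sim q\log2$ and $u\sim2qy$.
\end{lemma}
\begin{proof}
For bounded $q$ the inequality follows from Lemma~\ref{lem:max} and compactness, so let $q$ be large. Write $q\phi_s(x',y')=h(x')+h(y')-qI$, where the mutual information $I$ satisfies $I\ge-\log(1-x'y')\ge x'y'$. Note that $q\Lambda\ge q\phi_s(1/2,0)=\log2$.

If $x'\notin[0.1,0.9]$, then $q\phi_s\le2h(0.1)<\log2-0.04$. If $x'\in[0.1,0.9]$ and $y'\ge q^{-3}$, then
\[
q\phi_s\le\log2+y'(1+3\log q-q/10)\le\log2-q^{-2}/20.
\]
Thus $\Lambda-\phi_s\ge q^{-3}/20$ outside the rectangle $[0.1,0.9]\times[0,q^{-3}]$. In particular, $(x,y)$ lies in this rectangle. So $y\to0$, and $h(x)+h(y)\ge\log 2$ forces $x\to1/2$. The remaining asymptotics follow from $u=\Delta\log(1+b)$ and $v=\Delta\log(1+a)$. Both divergences are therefore $O(q)$, which proves the inequality outside the rectangle.

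Inside the rectangle $\rho=O(q^{-3/2})$. By \eqref{eq:hess}, the function $\Lambda-\phi_s(x',y')-\frac1{2q}(D(x'\|x)+D(y'\|y))$ is convex there. Its value and gradient vanish at $(x,y)$, so it is nonnegative.
\end{proof}

We can now justify the claims about parameters. By uniqueness, $(x,y)$ is continuous in $s$. It tends to $(1/3,1/3)$ as $s\to0$ and to $(1/2,0)$ as $s\to1$. If two values of $s$ gave the same $h(x)+h(y)$, they would share a maximizer, contrary to \eqref{eq:crit}. So $s\mapsto\alpha$ is a decreasing bijection from $(0,1)$ to $(1/2,\alpha_1)$, and it takes $s_c$ to $\alpha_c$. On $(s_c,1)$ the ratio $u/v$ is analytic by the implicit function theorem. It is positive and tends to $0$ as $s\to1$, so it is not constant, and $E$ is countable.

Now let $(X,Y)$ be any random pair of disjoint subsets of $[n]$, and write $X_{<i}=X\cap[i-1]$. Define
\[
x_i=\Pb[i\in X\mid X_{<i},Y_{<i}],\qquad \hat x_i=\Pb[i\in X\mid X_{<i}],
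\]
and define $y_i,\hat y_i$ symmetrically. Since $\E h(\hat x_i)-\E h(x_i)=\E D(x_i\|\hat x_i)$, the chain rule gives
\begin{equation}\label{eq:chain}
n\Lambda+s\Ent(X)+s\Ent(Y)-\Ent(X,Y)=\sum_{i=1}^n\E\big[\Lambda-\phi_s(x_i,y_i)+sD(x_i\|\hat x_i)+sD(y_i\|\hat y_i)\big]\ge0 .
\end{equation}
In particular $N(\cA,\cB)\le e^{n\Lambda}(|\cA||\cB|)^s$. A one-coordinate inequality of this kind already underlies the induction in \cite{ADGS}.

\subsection{Random orderings}

Call an interior point $w=(x,y)$ of $\T$ \emph{$s$-good} if
\[
D(w'\|w)\ge s\big(D(x'\|x)+D(y'\|y)\big)\qquad\text{for all }w'=(x',y')\in\T .
\]
This is the well-known entropic form of hypercontractivity, see \cite{AG,CC}.

\begin{lemma}\label{lem:good}
Let $w=(x,y)$ be an interior point of $\T$.
\begin{itemize}
\item[(i)] If $w$ maximizes $\phi_s$, then it is $s$-good. If in addition $s$ lies in a compact subset of $(0,s_c)$, then $w$ is $(\max\{s,1/2\}+\Omega(1))$-good.
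\item[(ii)] Let $w$ be $s$-good, with $x,y\le1/2$ and $x+y\le2/3$. Then $(1+\eta)w$ is $(1-O(\sqrt\eta))s$-good for all small $\eta>0$, with absolute constants.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The difference of the two sides in the definition equals $\phi_s(w)+\nabla\phi_s(w)\cdot(w'-w)-\phi_s(w')$, which proves the first statement. With $\max\{s,1/2\}$ in place of $s$, this difference is $\Omega(\|w'-w\|^2)$. For $s\ge1/2$ this follows from Lemma~\ref{lem:growth}. For $s<1/2$ it holds because $\phi_{1/2}$ has negative definite Hessian at every interior point, by \eqref{eq:hess}. Since $D(x'\|x)+D(y'\|y)=O(\|w'-w\|^2)$, the second statement follows.

(ii) Let $\theta=1/(1+\eta)$. By convexity, $D(w'\|w/\theta)\ge D(\theta w'\|w)$. It therefore suffices to show that $D(\theta t\|\theta p)\ge(1-O(\sqrt\eta))D(t\|p)$ for $p\le0.6$ and $t\in[0,1]$. We have
\[
D(\theta t\|\theta p)=\theta\int_p^t\frac{t-r}{r(1-\theta r)}\,dr,\qquad D(t\|p)=\int_p^t\frac{t-r}{r(1-r)}\,dr .
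\]
For $r\le1-\sqrt\eta$, the integrands differ by a factor of at most $1+\sqrt\eta$. Larger $r$ contribute $O(\sqrt\eta)$ to $D(t\|p)$, and they occur only when $D(t\|p)=\Omega(1)$.
\end{proof}

The next lemma transfers hypercontractivity to the two ends of a random ordering, at the cost of a factor $1+o(1)$. Sampling from a slightly denser product measure was also used by Manurangsi \cite{Man} to prove small-set expansion in Kneser graphs.

\begin{lemma}\label{lem:order}
Let $[n]=S_1\cup S_2$ be a partition, and let $w_1,w_2$ be $s$-good. Form $(X,Y)$ by placing the elements of $S_l$ independently according to $w_l$. Suppose that with probability $1-o(1)$ we have $|X\cap S_l|\ge K_l$ and $|Y\cap S_l|\ge K_l'$ for $l=1,2$.

Order $S_1$ and $S_2$ independently and uniformly at random. Let $\omega$ list the first $K_l$ elements of each $S_l$, and let $\omega'$ list the last $K'_l$ elements of each $S_l$ in reverse order. Then, uniformly over all nonnegative functions $f,g$,
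\[
\E\big[f(\omega)^sg(\omega')^s\big]\le(1+o(1))\big(\E f(\omega)\,\E g(\omega')\big)^s .
\]
\end{lemma}
\begin{proof}
We first show that $\E[F(X)^sG(Y)^s]\le(\E F\,\E G)^s$ for all $F,G\ge0$. By continuity, assume $F,G>0$. For a single element with distribution $w$, let $w'$ be proportional to $F^sG^sw$. Then
\begin{align*}
\log\E F^sG^s&=s\E_{w'}\log F+s\E_{w'}\log G-D(w'\|w)\\
&\le s\big(\E_{w'}\log F-D(x'\|x)\big)+s\big(\E_{w'}\log G-D(y'\|y)\big)\le s\log(\E F\,\E G),
\end{align*}
where the last step is Jensen's inequality. The general case follows by integrating out one element at a time.

Call $X$ \emph{large} if $|X\cap S_l|\ge K_l$ for both $l$. In that case, form $\omega$ by sampling $K_l$ elements from each $X\cap S_l$ without replacement, and put $F(X)=\E[f(\omega)\mid X]$. Otherwise put $F(X)=0$. Treat $Y$ in the same way, with independent sampling. By symmetry, $\E F\le\E f$ and $\E G\le\E g$, and $(\omega,\omega')$ has the required law given that $X$ and $Y$ are both large. By concavity, $\Pb[\text{both large}]\cdot\E[f^sg^s]\le\E[F^sG^s]$, and the lemma follows.
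\end{proof}

\section{The asymptotic formula}\label{sec:asym}

In this section we prove Theorem~\ref{thm:asym}. For $s>s_c$ the function $\phi_s$ has two maximizers, and a nearly extremal family has to choose one of them for each element. We first show that these choices carry very little entropy. This allows us to cut the family into bipartite pieces, each adapted to one partition of $[n]$. We then solve the problem for families that are symmetric within the two parts. Finally, Lemma~\ref{lem:order} shows that no other family does better.

We write $\tO(1)$ for a quantity bounded by a fixed power of $\log n$, and $\bar S=[n]\setminus S$. Let $\mu_S$ be the product measure on $2^{[n]}$ in which elements of $S$ have probability $x$ and elements of $\bar S$ have probability $y$.

\subsection{Finding the partition}

The idea of the next lemma is that the choices can almost be read off from either set of a disjoint pair. They are thus close to being common information in the sense of G\'acs and K\"orner \cite{GK}, and for $s>1/2$ this is penalized in \eqref{eq:chain}.

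\begin{lemma}\label{lem:orient}
Let $s_c+\Omega(1)\le s\le1-\Omega(1/\log n)$, and let $\cF$ be a family of size $m$ with $N(\cF)\ge e^{n\Lambda}m^{2s}/n$. Let $(X,Y)$ be a uniformly random disjoint pair in $\cF\times\cF$, and let $\nu$ be the law of $X$. Then there is a map $A\mapsto S(A)\subseteq[n]$ such that each of
\[
\E\big|S(X)\triangle\overline{S(Y)}\big|,\qquad \Ent(S(X)),\qquad \E\big|\log(m\nu(X))\big|,\qquad \E\Big|\log\frac{\nu(X)}{\mu_{S(X)}(X)}\Big|
\]
is $\tO(1)$.
\end{lemma}
\begin{proof}
We have $\Ent(X,Y)=\log N(\cF)$ and $\Ent(X)=\Ent(Y)\le\log m$. Hence both the quantity \eqref{eq:chain} and $2s(\log m-\Ent(X))$ are at most $\log n$.

Let $S^*=\{i:x_i\ge y_i\}$, and let $p_i^*$ be $x$ for $i\in S^*$ and $y$ otherwise. By Lemma~\ref{lem:growth},
\[
\sum_i\E\big[D(x_i\|p_i^*)+D(x_i\|\hat x_i)\big]=\tO(1).
\]
Define $S(X)=\{i:\hat x_i\ge(x+y)/2\}$, which depends on $X$ alone. If $i\in S(X)\triangle S^*$, then $|\hat x_i-p_i^*|\ge(x-y)/2=\Omega(1)$. So Pinsker's inequality gives $\E|S(X)\triangle S^*|=\tO(1)$. The law of $(X,Y)$ is symmetric, so $S(Y)=\{i:\hat y_i\ge(x+y)/2\}$, and in the same way $\E|\overline{S(Y)}\triangle S^*|=\tO(1)$. Thus $Z=S(X)\triangle\overline{S(Y)}$ satisfies $\E|Z|=\tO(1)$.

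Write $V=S(X)$. Then $\Ent(V\mid Y)\le\Ent(Z)\le nh(\E|Z|/n)=\tO(1)$. Applying \eqref{eq:chain} conditionally on $V$, we get
\[
\Ent(X,Y)-\Ent(V)\le n\Lambda+s\big(\Ent(X)+\Ent(Y)-2\Ent(V)+\Ent(V\mid Y)\big).
\]
Therefore $(2s-1)\Ent(V)\le\log n+\Ent(V\mid Y)=\tO(1)$.

Let $p_i$ be $x$ for $i\in S(X)$ and $y$ otherwise. Since $p_i$ depends only on $X_{<i}$, the weights $\mu_{S(A)}(A)$ sum to at most $1$ over the support of $\nu$. By the chain rule and convexity,
\[
\E\log\frac{\nu(X)}{\mu_{S(X)}(X)}=\sum_i\E D(\hat x_i\|p_i)\le\sum_i\E D(x_i\|p_i)\le\sum_i\E D(x_i\|p_i^*)+O(\log n)\,\E|S(X)\triangle S^*|=\tO(1).
\]
Also $\E\log(m\nu(X))=\log m-\Ent(X)=\tO(1)$. To finish, note that $\E_\nu|\log(\nu/\mu)|\le\E_\nu\log(\nu/\mu)+2$ for every measure $\mu$ of total mass at most $1$.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:asym}. Then $e^{n\Lambda}m^{2s}=e^{nH(x,y)}$ and $h(y)\ge(2\alpha-1)\log2$. Together with Lemmas~\ref{lem:max} and~\ref{lem:growth}, this gives
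\[
y\ge n^{-1/2+\eps/2},\qquad q,v=O(\log n),\qquad u/v=\Theta(y),\qquad v,\ x-y,\ h(x)-h(y)=\Omega(1).
\]
Put $L=e^{\sqrt{\log n}}$. Call a set $A$ \emph{$S$-typical} if
\begin{equation}\label{eq:typ}
\big||A\cap S|-x|S|\big|\le L\sqrt n,\qquad \big||A\setminus S|-y|\bar S|\big|\le L\sqrt{yn},\qquad |\log(m\mu_S(A))|\le L .
\end{equation}
By the last condition, there are at most $me^L$ such sets.

\begin{lemma}\label{lem:pieces}
Let $|\cF|=m$ and $N(\cF)\ge e^{nH(x,y)}/n$. There are pairwise disjoint subfamilies $\cA_1,\cB_1,\cA_2,\cB_2,\dots$ of $\cF$ and sets $S_1,S_2,\dots$ with the following properties. The members of $\cA_j$ are $S_j$-typical, the members of $\cB_j$ are $\bar S_j$-typical, and $\sum_jN(\cA_j,\cB_j)\ge(1-o(1))d(\cF)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:orient} and put $L_0=L^{1/10}$. Let $\cS$ be the set of values that $S(X)$ takes with probability at least $e^{-L_0}$, so $|\cS|\le e^{L_0}$. Let $\cF'$ consist of the sets $A$ in the support of $\nu$ such that
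\begin{itemize}
\item[(a)] $S(A)\in\cS$, and both $m\nu(A)$ and $\nu(A)/\mu_{S(A)}(A)$ lie in $[e^{-L_0},e^{L_0}]$;
\item[(b)] the first two conditions in \eqref{eq:typ} hold with $S(A)$ and $L_0$ in place of $S$ and $L$.
\end{itemize}
By Markov's inequality, $X$ satisfies (a) with probability $1-o(1)$. By Chernoff's bound for each $\mu_S$ with $S\in\cS$, it satisfies (a) but not (b) with probability at most $|\cS|e^{L_0}e^{-\Omega(L_0^2)}=o(1)$. Hence $X,Y\in\cF'$ with probability $1-o(1)$.

Choose $I\subseteq[n]$ by including each element independently with probability $1/L_0$. Two sets at Hamming distance more than $L_0^3$ agree on $I$ with probability at most $e^{-L_0^2}$. Also, $I$ meets $S(X)\triangle\overline{S(Y)}$ with probability $o(1)$. So we can fix a nonempty $I$ with two properties. First, any two sets in $\cS\cup\{\bar S:S\in\cS\}$ that agree on $I$ are at distance at most $L_0^3$. Second, $S(X)$ and $\overline{S(Y)}$ agree on $I$ with probability $1-o(1)$.

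For $J\subseteq I$, let $\cF_J=\{A\in\cF':S(A)\cap I=J\}$. Take one pair $(\cA_j,\cB_j)=(\cF_J,\cF_{I\setminus J})$ for each unordered pair $\{J,I\setminus J\}$ with both families nonempty. These account for a $1-o(1)$ fraction of the disjoint pairs of $\cF$. Choose $S_j\in\cS$ with $S_j\cap I=J$. Then $|S(A)\triangle S_j|\le L_0^3$ for $A\in\cA_j$, and $|S(B)\triangle\bar S_j|\le L_0^3$ for $B\in\cB_j$. Changing one element of $S$ changes each left-hand side in \eqref{eq:typ} by $O(\log n)$, so these sets are typical as claimed.
\end{proof}

\subsection{Symmetric families}

Let $\Psi$ be the positive definite quadratic form with matrix $-\nabla^2\phi_s(x,y)$, and put
\[
Q(\zeta,\zeta')=\Psi(v\zeta,-u\zeta')+\Psi(v\zeta',-u\zeta)=P(\zeta^2+\zeta'^2)-2R\zeta\zeta' .
\]
In particular $P>R>0$, so the maximum in \eqref{eq:kappa} is attained. Let $\lambda$ attain it, and put $P_1=P+s\lambda$. Differentiating gives
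\begin{equation}\label{eq:lambda}
\lambda=P_1-R^2/P_1 .
\end{equation}
If $s\to1$, then Lemma~\ref{lem:growth} gives $P\sim4v^2/q$ and $R\to0$. Hence $P_1\sim\lambda\sim qP\sim4v^2$ and $\kappa\sim y^{s-1}/4\to1/2$. So in all cases $\kappa=\Theta(1)$ and $\Omega(1)\le\lambda\le\tO(1)$.

\begin{lemma}\label{lem:gauss}
Let $\Gamma=\pi^{1-s}\lambda^s/\sqrt{P_1^2-R^2}$. For all integrable $f,g\ge0$ on $\mathbb R$,
\[
\iint f(\zeta)^sg(\zeta')^se^{-Q(\zeta,\zeta')}\,d\zeta\,d\zeta'\le\Gamma\Big(\int f\int g\Big)^s,
\]
with equality when $f$ and $g$ are multiples of $e^{-\lambda\zeta^2}$.
\end{lemma}
\begin{proof}
Nelson's inequality \cite{Nel} states that $\E[F(\zeta)^sG(\zeta')^s]\le(\E F\,\E G)^s$ for $F,G\ge0$, whenever $\zeta,\zeta'$ are jointly Gaussian with correlation $r$ and $s(1+|r|)\le1$. Take the density proportional to $\exp(-P_1(\zeta^2+\zeta'^2)+2R\zeta\zeta')$, so that $r=R/P_1$. By \eqref{eq:lambda}, both marginals have density $\sqrt{\lambda/\pi}\,e^{-\lambda\zeta^2}$. The inequality $P>R$ reads $1-s(1-r^2)>r$, that is, $s(1+r)<1$. Now take $F=fe^{\lambda\zeta^2}$ and $G=ge^{\lambda\zeta'^2}$.
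\end{proof}

Given $S$, a \emph{class} is a family of the form $\{A:|A\cap S|=i,\ |A\setminus S|=j\}$. Whether a set is typical depends only on its class. Write $\cK=\kappa n^{s-1}e^{nH(x,y)}$.

\begin{lemma}\label{lem:sym}
Let $\cA$ be a union of $S$-typical classes and $\cB$ a union of $\bar S$-typical classes. Then, uniformly in $S,\cA,\cB$,
\[
N(\cA,\cB)\le(1+o(1))\,\cK\,\big(4|\cA||\cB|/m^2\big)^s .
\]
For $|S|=\lfloor n/2\rfloor$, there are such families with $|\cA|\sim|\cB|\sim m/2$ and $N(\cA,\cB)\sim\cK$.
\end{lemma}
\begin{proof}
We may assume that typical classes exist. Let $n_1=|S|$ and $n_2=n-n_1$. For $A$ in an $S$-typical class $\tau$ and $B$ in an $\bar S$-typical class $\tau'$, put
\[
\xi=(|A\cap S|-xn_1,\ |A\setminus S|-yn_2),\qquad \xi'=(|B\setminus S|-xn_2,\ |B\cap S|-yn_1).
\]
By \eqref{eq:crit}, we have $-\log\mu_S(A)=n_1h(x)+n_2h(y)+(u\xi_1+v\xi_2)/s$. With $c=s(n_2-n_1)(h(x)-h(y))/2$, the last condition in \eqref{eq:typ} therefore gives
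\begin{equation}\label{eq:strip}
u\xi_1+v\xi_2=c+O(L),\qquad u\xi_1'+v\xi_2'=-c+O(L).
\end{equation}
In particular $n_1=n/2+O(L\sqrt n)$. The number $N(\tau,\tau')$ is a product of two trinomial coefficients. Stirling's formula and the Taylor expansion of $\phi_s$ at its maximum give
\begin{equation}\label{eq:stirling}
N(\tau,\tau')\sim\frac{(\pi n)^{2s-2}\,\Pi^s}{xyz}\,e^{n\Lambda}\,|\tau|^s|\tau'|^s\,e^{-\mathcal E(\xi,\xi')},\qquad \mathcal E(\xi,\xi')=\frac{\Psi(\xi_1,\xi_2')+\Psi(\xi_1',\xi_2)}{n}.
\end{equation}
Indeed, the error in the exponent is $O(L^3/\sqrt{yn})=o(1)$.

\medskip\noindent
\textbf{Step 1: blocks.} Divide the values of $i=|A\cap S|$ into blocks of $w=\lfloor\sqrt n/L^2\rfloor$ consecutive integers, and note that $L=o(wy)$. In the variable $\zeta=\xi_1/(v\sqrt n)$, the blocks correspond to consecutive intervals of length $\beta=w/(v\sqrt n)$. Do the same for $|B\setminus S|$ and $\zeta'=\xi'_1/(v\sqrt n)$. Let $Q_S(\zeta,\zeta')$ be the value of $\mathcal E$ at the vectors
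\[
(v\zeta\sqrt n,\ c/v-u\zeta\sqrt n)\qquad\text{and}\qquad(v\zeta'\sqrt n,\ -c/v-u\zeta'\sqrt n).
\]
This is a nonnegative quadratic polynomial with leading part $Q$, so it is at least a translate of $Q$.

The form $\mathcal E$ has bounded coefficients in the variables $\xi_1/\sqrt n$, $\xi_2/\sqrt{yn}$, $\xi_1'/\sqrt n$ and $\xi_2'/\sqrt{yn}$. For typical classes these variables are $O(L)$. If $\zeta$ is any point in the interval of $\tau$, then by \eqref{eq:strip} the vector $\xi$ differs from the first vector above by $(O(w),O(wy))$. The same holds for $\tau'$, so the four variables change by $O(L^{-2})$. Hence $\mathcal E(\xi,\xi')=Q_S(\zeta,\zeta')+o(1)$ for all $\zeta,\zeta'$ in the intervals of $\tau,\tau'$.

\medskip\noindent
\textbf{Step 2: one block.} We have $|\tau|=\binom{n_1}i\binom{n_2}j$. Increasing $i$ by one multiplies this by $e^{u/s+O(L/\sqrt n)}$, and increasing $j$ by one multiplies it by $e^{v/s+O(L/\sqrt{yn})}$. Among the typical classes of a block, $i$ varies by at most $w$ and $j$ varies by $O(wy)$. So these classes satisfy $|\tau|\sim e^t$, where $t=c'+(ui+vj)/s$ and $c'$ depends only on the block.

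Consider the multiset of all numbers $t$, with $i$ in the block and $j\in\mathbb Z$, and put $\sigma=sw/v=s\beta\sqrt n$. We claim that every interval of fixed length $\eta$ contains $(1+o(1))\sigma\eta$ of these numbers, uniformly in its position. If $\lim\alpha>1/2$, then $u/v$ converges to an irrational number. Hence $\sum_ie^{2\pi\sqrt{-1}\,liu/v}=O_l(1)$ for each integer $l\neq0$, and the claim follows from Weyl's criterion. If $\alpha\to1/2$, then each $j$ gives a progression with step $u/s\to0$ and length $(1+o(1))wu/s$, and consecutive progressions are shifted by $v/s$. The interval lies within the span of $(1+o(1))wu/v\to\infty$ of them and meets the span of $O(1)$ others. The claim follows again.

By the claim, $\sum_{t\le t_0}e^t\sim\sigma e^{t_0}$ and $\sum_{t\le t_0}e^{st}\sim\sigma e^{st_0}/s$, uniformly in $t_0$. Given a finite nonempty collection $\mathcal T$ of the numbers $t$, define $t_0$ by $\sum_{\mathcal T}e^t=\sigma e^{t_0}$. The expression $e^{st}-e^{(s-1)t_0}e^t$ is nonnegative exactly when $t\le t_0$. So its sum over $\mathcal T$ is at most $(1/s-1+o(1))\sigma e^{st_0}$. Thus
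\begin{equation}\label{eq:block}
\sum_{t\in\mathcal T}e^{st}\le(1+o(1))\,\frac{\sigma^{1-s}}{s}\Big(\sum_{t\in\mathcal T}e^t\Big)^s .
\end{equation}
We have asymptotic equality if, for some $t_1$, the collection $\mathcal T$ contains all the numbers in $[t_1-L/2,t_1]$ and none above $t_1$.

\medskip\noindent
\textbf{Step 3: summation.} On the interval of a block, let $f$ be $1/\beta$ times the number of members of $\cA$ in that block. Define $g$ from $\cB$ in the same way. Then $\int f=|\cA|$ and $\int g=|\cB|$. By \eqref{eq:block}, the sum of $|\tau|^s$ over the classes of $\cA$ in one block is at most $(1+o(1))s^{-s}n^{(1-s)/2}\beta f^s$. Summing \eqref{eq:stirling}, we obtain
\[
N(\cA,\cB)\le(1+o(1))\frac{\pi^{2s-2}\Pi^s}{s^{2s}xyz}\,n^{s-1}e^{n\Lambda}\iint f(\zeta)^sg(\zeta')^se^{-Q_S(\zeta,\zeta')}\,d\zeta\,d\zeta' .
\]
By Lemma~\ref{lem:gauss} and translation invariance, the integral is at most $\Gamma(|\cA||\cB|)^s$. Since $\pi^{2s-2}\Pi^s\Gamma/(s^{2s}xyz)=4^s\kappa$, this is the required upper bound.

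\medskip\noindent
\textbf{Step 4: construction.} Let $|S|=\lfloor n/2\rfloor$. Then $c=O(1)$ can be replaced by $0$ in \eqref{eq:strip}, and $Q_S$ becomes $Q$. For each block whose midpoint $\zeta$ satisfies $|\zeta|\le L^{1/10}$, define $t_1$ by
\[
\frac{\sigma e^{t_1}}{\beta}=\frac m2\sqrt{\lambda/\pi}\,e^{-\lambda\zeta^2},
\]
and put into $\cA$ the typical classes of this block with $t\le t_1$. Define $\cB$ in the same way.

In these blocks the third condition in \eqref{eq:typ} implies the other two, and each typical class has $\mu_S$-measure $e^{-o(L)}$. Hence $t=-\log\mu_S(A)+o(L)$, while $t_1=\log m+o(L)$. So every $t\in[t_1-L/2,t_1]$ comes from a typical class, and \eqref{eq:block} is asymptotically tight. Apart from negligible tails, $f$ and $g$ equal $(1+o(1))\frac m2\sqrt{\lambda/\pi}\,e^{-\lambda\zeta^2}$. The equality case of Lemma~\ref{lem:gauss} completes the proof.
\end{proof}

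\subsection{Random symmetrization}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
The two families constructed in Lemma~\ref{lem:sym} have no common member, since $x-y=\Omega(1)$. Their union shows that $d(n,m)\ge(1-o(1))\cK$.

For the upper bound, let $\cF$ be extremal. By the lower bound, Lemma~\ref{lem:pieces} applies to $\cF$. Let $(\cA,\cB,S)$ be one of the resulting pieces, and order $S$ and $\bar S$ at random. Each class contains exactly one set made of initial segments of the two orderings. Let $\cA^*$ be the union of the classes for which this set belongs to $\cA$. Define $\cB^*$ from $\cB$ in the same way, using final segments. For an $S$-typical class $\tau$ and an $\bar S$-typical class $\tau'$, the two distinguished sets form a uniformly random disjoint pair in $\tau\times\tau'$. Therefore
\[
\E|\cA^*|=|\cA|,\qquad\E|\cB^*|=|\cB|,\qquad\E N(\cA^*,\cB^*)=N(\cA,\cB).
\]

By Lemma~\ref{lem:good}, the points $w_1=(1+n^{-1/5})(x,y)$ and $w_2=(1+n^{-1/5})(y,x)$ are $s'$-good for some $s'\le s$ with $s-s'=O(n^{-1/10})$. Let $K_l,K_l'$ be the largest intersection sizes with $S$ and $\bar S$ that \eqref{eq:typ} allows. Since $n^{-1/5}\sqrt{yn}/L\to\infty$, the hypothesis of Lemma~\ref{lem:order} holds. The family $\cA^*$ depends only on $\omega$, and $\cB^*$ depends only on $\omega'$. Moreover $4|\cA^*||\cB^*|/m^2\le4e^{2L}$ and $L(s-s')\to0$, so we may replace the exponent $s$ by $s'$ in Lemma~\ref{lem:sym}. We get
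\[
N(\cA,\cB)\le(1+o(1))\,\cK\,\E\Big(\frac{4|\cA^*||\cB^*|}{m^2}\Big)^{s'}\le(1+o(1))\,\cK\Big(\frac{4|\cA||\cB|}{m^2}\Big)^{s'}\le(1+o(1))\,\cK\,\frac{|\cA|+|\cB|}m,
\]
where the last step uses $2s'>1$ and $|\cA|+|\cB|\le m$. Summing over the pieces gives $d(\cF)\le(1+o(1))\cK$.
\end{proof}

\section{Extremality of Hamming balls}\label{sec:ball}

In this section we prove Theorems~\ref{thm:ball} and~\ref{thm:between}. The symmetrization used above turns a down-set into a ball of random radius. We show that for an extremal family of size $M_k$ this radius is almost always $k$. We then rule out small modifications of $\cH_k$.

Replacing a member of $\cF$ by a proper subset not in $\cF$ does not decrease $d(\cF)$. Repeating this step turns any extremal family into an extremal down-set.

\subsection{Balls of random radius}

Suppose that $x=k/n$ converges to a point of $(x_c,1/3)$. Let $s<s_c$ be such that $(x,x)$ maximizes $\phi_s$. Put $a=x/(1-2x)<1$, so that $a^{1/s}=x/(1-x)$ by \eqref{eq:crit}. By Lemma~\ref{lem:good}, there is a constant $s'>\max\{\lim s,1/2\}$ such that $(x,x)$ and $(x+2\eta,x+2\eta)$ are $s'$-good for all sufficiently small $\eta>0$. Fix such an $\eta<0.01$, and let $K=\lfloor(x+\eta)n\rfloor$.

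Let $N_{ij}$ be the number of ordered disjoint pairs of sets of sizes $i$ and $j$. Then
\begin{equation}\label{eq:layers}
N_{kk}=\Theta\big(n^{s-1}e^{n\Lambda}M_k^{2s}\big),\qquad N_{ij}=O(N_{kk})\Big(\tbinom ni\tbinom nj/M_k^2\Big)^s .
\end{equation}
This follows from Stirling's formula when $(i/n,j/n)$ is near $(x,x)$, and from $\phi_s\le\Lambda-\Omega(1)$ elsewhere. Comparing consecutive terms also shows that for bounded integers $i,j$,
\begin{equation}\label{eq:shift}
M_{k+i}\sim a^{-i/s}M_k,\qquad N(\cH_{k+i},\cH_{k+j})\sim a^{-i-j}N(\cH_k).
\end{equation}

Let $\cF$ be a nonempty down-set with $|\cF|=O(M_k)$, and order $[n]$ at random. Let $\ell$ be the largest $i\le K$ such that the first $i$ elements form a member of $\cF$. Define $\ell'$ in the same way using the last elements. Put $U=M_\ell/M_k$ and $U'=M_{\ell'}/M_k$. For $i\le K$, the density of $\cF$ in layer $i$ is $\Pb[\ell\ge i]$. This and Lemma~\ref{lem:order} give
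\begin{equation}\label{eq:U}
\E U=\E U'\le|\cF|/M_k,\qquad\E(UU')^{s'}\le(1+o(1))(\E U)^{2s'} .
\end{equation}
For $C>1$, let $\mathcal G_C$ be the event that $U,U'\in[C^{-2},C]$. If it fails, then $\max\{U,U'\}>C$ or $UU'<1/C$. By \eqref{eq:U} and the inequalities of Markov and H\"older,
\begin{equation}\label{eq:tail}
\E\big[(UU')^s\,;\ \mathcal G_C\text{ fails}\big]=O\big(C^{-(1-s/s')}+C^{-s}\big).
\end{equation}

\begin{lemma}\label{lem:transfer}
We have $N(\cF)/N(\cH_k)=\E(UU')^s+o(1)$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be uniform on the disjoint pairs in $\cF\times\cF$ with $|X|>K$, if there are any. Then $\sum_i\E x_i=\E|X|\ge(x+\eta)n$, so $\sum_i\E(x_i-x)^2\ge\eta^2n$. By \eqref{eq:chain}, Lemma~\ref{lem:growth} and Pinsker's inequality, the number of these pairs is at most $e^{n\Lambda-\Omega(n)}|\cF|^{2s}=o(N_{kk})$.

The number of disjoint pairs in which both sets have size at most $K$ is exactly $\E N(\cH_\ell,\cH_{\ell'})$. Summing \eqref{eq:layers} shows that the ratio $N(\cH_\ell,\cH_{\ell'})/N(\cH_k)$ is always $O((UU')^s)$. By \eqref{eq:shift}, it is $(1+o(1))(UU')^s$ on $\mathcal G_C$. Now use \eqref{eq:tail} and let $C\to\infty$.
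\end{proof}

\subsection{The exact result}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Suppose that the first assertion fails along a sequence on which $k/n$ converges, and let $\cF\ne\cH_k$ be extremal. Every extremal family contains $\varnothing$: otherwise we could replace a member that meets another member by $\varnothing$. Hence $N(\cF)\ge N(\cH_k)$.

Put $\cF^+=\cF\setminus\cH_k$, $\cF^-=\cH_k\setminus\cF$ and $t=|\cF^+|=|\cF^-|$. A set of size $i$ is disjoint from $d_i=\sum_{j\le k}\binom{n-i}j$ members of $\cH_k$, and $d_i$ is strictly decreasing in $i$. Let $V=N(\cF^-,\cH_k)\ge td_k$. Expanding $N(\cF)$ gives
\begin{equation}\label{eq:main}
2V\le2td_{k+1}+N(\cF^+)+N(\cF^-).
\end{equation}
If $t=1$, then the last two terms vanish, which is a contradiction. So the replacement procedure never turns $\cF$ into $\cH_k$, and we may assume that $\cF$ is a down-set.

\medskip\noindent
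\textbf{Case 1: $\lim k/n<1/3$.} Let $Z=(UU')^s$ and $r=s'/s$. By Lemma~\ref{lem:transfer} and \eqref{eq:U}, we have $\E Z\ge1-o(1)$ and $\E Z^r\le1+o(1)$. Hence $\E[Z^r-rZ+r-1]\le o(1)$, and $Z\to1$ in probability. It follows that
\[
\E\big(\sqrt U-\sqrt{U'}\big)^2\le2-2\E\sqrt{UU'}\le o(1).
\]
So $U\to1$ in probability, which means that $\Pb[\ell=k]\to1$. Let $\beta_i$ be the density of $\cF^+\cup\cF^-$ in layer $i$. We have shown that $\max_{i\le k}\beta_i=o(1)$, and so $t=o(M_k)$.

Let $N'_{ij}$ count the disjoint pairs of members of $\cF^+\cup\cF^-$ with sizes $i$ and $j$. For $i,j\le K$, Lemma~\ref{lem:order} gives $N'_{ij}\le2N_{ij}(\beta_i\beta_j)^{s'}$. Since $2s'>1$,
\[
N(\cF^-)\le\sum_{i,j\le k}N_{ij}\big(\beta_i^{2s'}+\beta_j^{2s'}\big)=2\sum_{i\le k}\tbinom nid_i\beta_i^{2s'}=o(V).
\]
For $k<i,j\le K$, we use $\beta_i\le t/\binom ni$ and \eqref{eq:layers} to get
\[
N'_{ij}=O(N_{kk})\,(t/M_k)^{2s'}\Big(\tbinom ni\tbinom nj/M_k^2\Big)^{s-s'} .
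\]
The last factor decays geometrically in $i$ and $j$, so it has bounded sum.

For the remaining $i,j>k$, we use the product measure given by $(x,x)$. It gives mass $e^{-nH(x,x)}a^{i+j-2k}$ to a disjoint pair of sizes $i,j$. Its marginal gives mass $e^{-nh(x)}a^{(i-k)/s}$ to a set of size $i$. The first inequality in the proof of Lemma~\ref{lem:order}, with exponent $s'$, yields
\[
N'_{ij}\le e^{nH(x,x)}\big(te^{-nh(x)}\big)^{2s'}a^{(s'/s-1)(i+j-2k)} .
\]
When $\max\{i,j\}>K$, this is at most $e^{-\Omega(n)}N_{kk}(t/M_k)^{2s'}$. Altogether $N(\cF^+)=O(N_{kk})(t/M_k)^{2s'}=o(td_k)$, because $N_{kk}\le M_kd_k$. Now \eqref{eq:main} gives $d_{k+1}\ge(1-o(1))d_k$. This contradicts $d_k-d_{k+1}\ge\binom{n-k-1}{k-1}=\Omega(d_k)$.

\medskip\noindent
\textbf{Case 2: $\lim k/n\ge1/3$.} Here $\gamma=\binom{n-k}k/d_k\to0$, because $\binom{n-k}{k-l}\ge(1-o(1))\binom{n-k}k$ for every fixed $l$. By Pascal's rule, $d_{k-1}=(2-\gamma)d_k$ and $2d_{k+1}\le(1+\gamma)d_k$. Since $(2/3)^{j-i}+(2/3)^{i-j}\ge2$, we have
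\[
N(\cF^+)\le t\,\max_{i>k}\sum_{j>k}\binom{n-i}j(2/3)^{j-i}=O(\gamma td_k).
\]
Indeed, for $i,j\ge k$, increasing $i$ or $j$ by one multiplies the summand by at most $3/4+o(1)$.

Write $V=V_0+V_1$, where $V_0$ is the contribution of the members of $\cF^-$ of size $k$. Then $N(\cF^-)\le V_0+V_1$ and $N(\cF^-)\le\gamma V_0+2V_1$. Averaging these bounds with weights $3/4$ and $1/4$, we get
\[
2V-N(\cF^-)\ge\frac{5-\gamma}4V_0+\frac34V_1\ge\Big(\frac54-o(1)\Big)td_k ,
\]
since each smaller set contributes at least $(2-\gamma)d_k$ to $V_1$. But $2td_{k+1}+N(\cF^+)\le(1+o(1))td_k$, which contradicts \eqref{eq:main}.

\medskip
For the second assertion, we may assume that $k/n\to x'\in(0,x_c)$. Then $M_k=e^{nh(x')+o(n)}$ and $d(\cH_k)=e^{nH(x',x')+o(n)}$. If $h(x')\le\frac12\log2$, then subsets of the two halves of $[n]$ give $M_k^{2-o(1)}$ disjoint pairs, while $H(x',x')<2h(x')$. Otherwise, let $s,x,y$ be the parameters of $h(x')/\log2$. The point $(x',x')$ does not maximize $\phi_s$, so $H(x',x')<H(x,y)$. Applying Theorem~\ref{thm:asym} to slightly smaller exponents gives $d(n,M_k)\ge e^{nH(x,y)-o(n)}$, as required.
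\end{proof}

\subsection{Between two balls}

\begin{proof}[Proof of Theorem~\ref{thm:between}]
Write $\Phi=\Phi_{x_0}$. This function is nondecreasing, and it is finite by the first inequality in the proof of Lemma~\ref{lem:order}. Changing the output of a rule to $-\infty$ with probability $1-\theta$ shows that $\Phi(\theta\tau)\ge\theta^2\Phi(\tau)$ for $\theta\le1$. So $\Phi$ is continuous.

For the lower bound, fix a rule on $[r]$ that satisfies the constraint. Include each set $A$ independently, with the probability that the rule outputs at least $|A|-k$ on $A\cap[r]$. For fixed $i,j$, the trace on $[r]$ of a random disjoint pair in $\cH_{k+i}\times\cH_{k+j}$ converges in law to the pair $(X,Y)$ in the definition of $\Phi$. Likewise, the trace of a random member of $\cH_{k+i}$ converges to $X$. By \eqref{eq:shift}, the random family $\cF$ satisfies
\[
\E|\cF|\le(1+o(1))m,\qquad \E N(\cF)=\big(\E a^{-J-J'}+o(1)\big)N(\cH_k).
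\]
By Chernoff's bound, $|\cF|>\E|\cF|+m^{2/3}$ with probability $o(3^{-n})$, so these outcomes can be ignored. Hence $\liminf d(n,m)/d(\cH_k)\ge\Phi(\tau)$.

For the upper bound, let $\cF$ be an extremal down-set. Put $J=\ell-k$ if $U\in[C^{-2},C]$ and $J=-\infty$ otherwise, and define $J'$ in the same way. By \eqref{eq:shift}--\eqref{eq:tail} and Lemma~\ref{lem:transfer},
\[
\E a^{-J/s}\le\tau+o(1),\qquad N(\cF)/N(\cH_k)\le\E a^{-J-J'}+O(C^{-\Omega(1)})+o(1),
\]
where the constants in the middle error term do not depend on $\eta$. Let $x^+=x+2\eta$, and let $(X^+,Y^+)$ have the product law given by $(x^+,x^+)$. Up to an event of probability $o(1)$, the sampling in the proof of Lemma~\ref{lem:order} produces $(J,J')$ by applying one rule on $[n]$ to $X^+$ and to $Y^+$. Let $G(A)=O(C)$ be the mean of $a^{-J}$ when this rule is applied to $A$.

Define a new rule as follows: first add each missing element with probability $(x^+-x_0)/(1-x_0)$, and then apply the old rule. Starting from the law given by $(x_0,x_0)$, the two enlarged sets have the same marginals as $X^+$ and $Y^+$. Different elements remain independent, and the correlation $\varrho$ in each coordinate differs from that of $(X^+,Y^+)$ by $O(\eta)$. In both cases $|\varrho|\le2/3$, and in the $x^+$-biased Fourier basis we have
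\[
\E a^{-J-J'}=\sum_{I\subseteq[n]}\varrho^{|I|}\widehat G(I)^2 .
\]
So the two values differ by $O(\eta C^2)$, while $\E a^{-J/s}$ is unchanged. Therefore
\[
\limsup N(\cF)/N(\cH_k)\le\Phi(\tau)+O(\eta C^2)+O(C^{-\Omega(1)}).
\]
Let $\eta\to0$ and then $C\to\infty$.
\end{proof}

\section{The step function near $2^{n/2}$}\label{sec:steps}

In this section we prove Theorem~\ref{thm:steps}. We reveal two independent random sets one element at a time. If the families are large, then at least $k$ times one set takes an element which the other takes with probability at least $1/2-o(1)$. Each such event costs a factor of about $2$.

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
(i) Choose $\eta=\eta(n)$ such that $k\eta\to0$ and $\log(1/\eta)=o(\log\min\{W,n\})$. Put $\theta_0=1/(50\log(1/\eta))$, $\gamma=k/n$ and $r=|\cA||\cB|/2^n$.

Let $X\in\cA$ and $Y\in\cB$ be independent and uniform. Given the first $i-1$ steps, let $p\ge p'$ be the conditional probabilities that the two sets contain $i$. Call the set with probability $p'$ the \emph{minor} one, breaking ties in a fixed way. Let $J_i=1$ if $p\ge1/2-\eta$ and the minor set contains $i$, and let $J_i=0$ otherwise. Let $\pi_i$ be the conditional probability of the outcome observed at step $i$, so that $\prod_i(2\pi_i)^{-1}=r$. For $0<\theta\le\theta_0$, define
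\[
Z_i=\mathbf 1[i\notin X\cap Y]\,(2\pi_i)^{-\theta}\Big(\frac{\gamma^\theta}{1/2+\eta}\Big)^{J_i}.
\]
We claim that the conditional mean of $Z_i$ is at most $(1+\gamma)^\theta$. Put $c_1=2^{-\theta}(p^{1-\theta}+(1-p)^{1-\theta})\le1$ and $c_2=2^{-\theta}(1-p)^{1-\theta}$.

\medskip\noindent
\textbf{Case 1: $p\ge1/2-\eta$.} Here $c_2\le1/2+\eta$. By H\"older's inequality, the mean is at most
\[
(1-p')^{1-\theta}+\gamma^\theta p'^{\,1-\theta}\le(1+\gamma)^\theta .
\]

\noindent
\textbf{Case 2: $1/25\le p<1/2-\eta$.} The mean is $c_1(1-p')^{1-\theta}+c_2p'^{\,1-\theta}\le(c_1^{1/\theta}+c_2^{1/\theta})^\theta$. Since $\theta\le1/2$, the power mean inequality gives $c_1^{1/\theta}\le\frac12+\sqrt{p(1-p)}\le1-\eta^2$. Also $c_2^{1/\theta}\le(1-p)^{1/\theta}\le\eta^2$. So the mean is at most $1$.

\medskip\noindent
\textbf{Case 3: $p<1/25$.} By Jensen's inequality, the mean is at most $\big((1+\sqrt p+\sqrt{p'})/\sqrt2\big)^{2\theta}\le1$.

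\medskip
Let $P_j$ be the probability that $X\cap Y=\varnothing$ and $\sum_iJ_i=j$. The claim gives
\[
\sum_jP_j\,(1/2+\eta)^{-j}(r\gamma^j)^\theta=\E\prod_iZ_i\le e^{\theta k}.
\]
Letting $\theta\to0$, we obtain $\sum_{j\ge k}P_j\le(1/2+\eta)^k=(1+o(1))2^{-k}$. Now take $\theta=\theta_0$ and use $e^k(n/k)^{k-1}=O(k)\binom n{k-1}$. For $1\le l\le k$, this gives
\[
P_{k-l}\le O(2^{l-k})\,(k/W)^{\theta_0}\,\gamma^{(l-1)\theta_0}.
\]
Both $(k/W)^{\theta_0}$ and $\gamma^{\theta_0}$ tend to $0$, so $\sum_{j<k}P_j=o(2^{-k})$. This proves (i).

\medskip
(ii) In Construction 1, choose $|S|=n/2+O(\log n)$ so that $|\cA|=\Theta(|\cB|)$. Then $|\cA||\cB|=\Theta(2^n\binom nk/\sqrt k)$, so both families have more than $m$ members. They share at most $n^k$ sets, and deleting these changes the density by $o(2^{-k})$. Passing to random subfamilies of size $\lfloor m/2\rfloor$ gives the lower bound.

For the upper bound, choose $s$ such that the maximizer of $\phi_s$ has $y=k/n$. By Lemma~\ref{lem:growth} and \eqref{eq:crit}, we have $q\sim\log_2n$ and $x=1/2-O(qy)$. The mutual information $I=h(x)+h(y)-H(x,y)$ satisfies $nI\ge nyD(0\|x)=k\log2-o(1)$. Also $e^{nh(x)+nh(y)}\le2^n(en/k)^k\le n^2m^2$. Therefore
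\[
e^{n\Lambda}m^{2s}=m^2e^{-nI}\big(e^{nh(x)+nh(y)}/m^2\big)^{1/q}=O(2^{-k}m^2),
\]
and Lemma~\ref{lem:orient} applies to an extremal family $\cF$. Some element $i$ lies in $S(X)\triangle\overline{S(Y)}$ with probability $o(1)$. Splitting $\cF$ according to whether $i\in S(A)$ gives a partition $\cF=\cA\cup\cB$ with $N(\cA,\cB)\ge(1-o(1))d(\cF)$. After enlarging the smaller family if necessary, we have $m^2/8\le|\cA||\cB|\le m^2/4$. Now (i), with $W/8$ in place of $W$, completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Our results do not give the asymptotics of $d(n,m)$ for every $m\ge2^{n/2}$. Among the exponents $\alpha>1/2$, they omit the countable set $E\cup\{\alpha_c\}$. For $\alpha\in E$ the equidistribution used in Lemma~\ref{lem:sym} fails, and at $\alpha_c$ the maximum of $\phi_s$ is degenerate.

\begin{problem}
Find the asymptotics of $d(n,m)$ at these exponents. In particular, locate to within $o(\sqrt n)$ the radius at which $\cH_k$ becomes extremal.
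\end{problem}

We have also not treated the transitions between the steps in Theorem~\ref{thm:steps}, or the gap between that theorem and Theorem~\ref{thm:asym}.

\begin{problem}
Does the step behaviour in Theorem~\ref{thm:steps} persist for all $k\le n^{1/2-\eps}$?
\end{problem}

Finally, Theorems~\ref{thm:ball} and~\ref{thm:between} determine $\Phi_x(\tau)$ when $\tau$ is an integer power of $(1-x)/x$. We do not know a closed form for other values of $\tau$.

\begin{thebibliography}{99}

\bibitem{AG} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.}, 4:925--939, 1976.

\bibitem{ADGS} N.~Alon, S.~Das, R.~Glebov, and B.~Sudakov. Comparable pairs in families of sets. \emph{J. Combin. Theory Ser. B}, 115:164--185, 2015.

\bibitem{AF} N.~Alon and P.~Frankl. The maximum number of disjoint pairs in a family of subsets. \emph{Graphs Combin.}, 1:13--21, 1985.

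\bibitem{CC} E.~Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19:373--405, 2009.

\bibitem{DFJ} M.~Dyer, A.~Frieze, and M.~Jerrum. On counting independent sets in sparse graphs. \emph{SIAM J. Comput.}, 31:1527--1541, 2002.

\bibitem{GK} P.~G\'acs and J.~K\"orner. Common information is far less than mutual information. \emph{Problems Control Inform. Theory}, 2:149--162, 1973.

\bibitem{Guy} R.~Guy. A miscellany of Erd\H{o}s problems. \emph{Amer. Math. Monthly}, 90:118--120, 1983.

\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon. Disjoint pairs in set systems and combinatorics of low rank matrices. arXiv:2411.13510.

\bibitem{Man} P.~Manurangsi. Envy-free allocations for random non-additive valuations. arXiv:2610.34434.

\bibitem{Nel} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.}, 12:211--227, 1973.

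\bibitem{YAC} L.~Yu, V.~Anantharam, and J.~Chen. Graphs of joint types, noninteractive simulation, and stronger hypercontractivity. arXiv:2102.00668.

\end{thebibliography}
\end{document}
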